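\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ej}{\mathbf{e}_j}
\newcommand{\HW}{\mathrm{HW}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Fractional dimensional Fock space and Haldane-Wu state counting.
Real $g$ case.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fractional dimensional Fock spaces of Ilinski and Gunn are extended from
rational to real values of the statistical parameter $g$. All non-negative
weights which give Haldane's dimension are found. The smallest such space has
a statistical mechanics which is continuous in $g$. A necessary and sufficient
condition is proved for Haldane's dimension to be consistent with the
Haldane-Wu entropy. With levels of unit dimension the two are consistent
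precisely for $g\le1$ and up to an explicit density, which is the full filling
only when $1/g$ is an integer. With at most one eighth more levels they are
consistent at all densities for every real $0<g\le1$, and the weights can be
taken between zero and one.
\end{abstract}

\section{Introduction}

Exclusion statistics has been studied in two forms, both of which go back to
Haldane \cite{Hald}. We begin by recalling them.
\begin{enumerate}
\item The {\it Haldane dimension} measures the room left for the $N$-th
particle once the others have been fixed. In a system of one-particle
dimension $K$ it is required to obey the linear law
\be
d(N)=K-g(N-1) .
\label{d}
\ee
\item The {\it Haldane-Wu state count} prescribes the number of $N$-particle
states,
\be
W^{\HW}_N=\frac{d(N)\,(d(N)+1)\cdots(d(N)+N-1)}{N!} .
\label{HW}
\ee
For large $K$ it leads to Wu's distribution \cite{Wu} for the density $n=N/K$,
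\be
n=\frac1{w+g},\qquad w^g(1+w)^{1-g}=\frac1x,\qquad
x=e^{-\beta(\epsilon-\mu)} .
\label{Wu}
\ee
\end{enumerate}

Ilinski and Gunn \cite{IG1,IG} gave a meaning to non-integer $d(N)$ by
attaching a weight to each occupation-number state. They obtained weights
obeying (\ref{d}) for $g=1/p$ and then for $g=q/p$. Their gas does not obey
(\ref{Wu}), and they argued that the two forms of the statistics are
inconsistent. Its properties also depend on $p$ and $q$ separately, and
irrational $g$ is reached only through a limit $p,q\to\infty$. Stepanenko and
Gunn \cite{SG} evaluated that limit and gave a second set of weights, which
yields (\ref{HW}) but violates (\ref{d}). They concluded that the two forms
are equivalent at low density but not in general.

Other work has started from (\ref{HW}). Weights which factorize over the
levels and reproduce (\ref{Wu}) can be negative \cite{NW,Pol}. Non-negative
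weights which do not factorize were found for $g=1/2$ \cite{CS}, for $g=1/3$
\cite{MS}, and for all $g=q/p\le1$ in the sectors $N\equiv1\pmod p$
\cite{Fah}. These constructions do not impose (\ref{d}) on the weights.

Each of these papers treats particular weights. To our knowledge it has
remained open whether {\it any} non-negative weights can give the law
(\ref{d}) together with the entropy of (\ref{HW}). We settle this question for
every real $g>0$. Throughout we write
\[
1/g=k+\theta,\qquad k \mbox{ an integer},\qquad 0\le\theta<1 .
\]
For $g>1$ no such weights exist. For $g\le1$ and $K$ levels, which is the
normalization of Ref.~\cite{IG}, they exist if and only if (\ref{d}) is
demanded no further than the density
\be
\rho_*(g)=\frac{k+1}{1+\sqrt{\big(g(k+1)-1\big)/k}} .
\label{rho}
\ee
This equals the full filling $1/g$ exactly when $\theta=0$. If the dimension
$K$ is spread over $\ell K$ levels, the full filling can be reached if and
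only if
\be
\ell\ \ge\ \ell_*(g)=1+\frac{\theta(1-\theta)}{k(k+1)} .
\label{ell}
\ee
Note that $\ell_*\le9/8$. Thus for every real $0<g\le1$ there is a Fock space
with Haldane's dimension in each of its states and with Wu's thermodynamics.

In the next section we find all spaces with Haldane's dimension. We then
describe the statistical mechanics of the smallest of them, and use it to
prove the consistency criterion.

\section{Hilbert spaces with Haldane's dimension}

In this section we set up the problem, following Ref.~\cite{IG}, and solve the
condition (\ref{d}).

Consider $L$ levels with occupation numbers $\bn=(n_1,\dots,n_L)$. Let $N$ be
the number of particles in the state $\bn$ and $\Omega$ the number of occupied
levels. A Fock space is specified by the operator
\[
Id=\sum_{\bn}\alpha(\bn)\,|\bn\rangle\langle\bn| ,\qquad
\alpha(\bn)\ge0,\qquad\alpha(\mathbf{0})=1 ,
\]
which is inserted in every trace. The dimension of the $N$-particle subspace
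is therefore $W_N=\sum_{|\bn|=N}\alpha(\bn)$.

The Haldane dimension for adding a particle to $\bn$ is
$\sum_j\alpha(\bn+\ej)/\alpha(\bn)$, where $\ej$ is one particle in level $j$.
Let $K,g>0$ be real and let $M$ be a positive integer with $g(M-1)<K$. We say
that {\it Haldane's law holds up to $M$ particles} if
\be
\sum_{j=1}^L\alpha(\bn+\ej)=(K-gN)\,\alpha(\bn)
\qquad\mbox{for every state with } N<M .
\label{law}
\ee
We call the space {\it complete} if, in addition, $K=gM$ and $\alpha=0$ for
$N>M$. Then (\ref{law}) holds for all states, and so a tensor product of
complete spaces with the same $g$ is complete.

If the weights are symmetric in the levels, each level has the one-particle
dimension $\alpha(\ej)=K/L$. Ref.~\cite{IG} takes $L=K$. We shall also allow
$L>K$.

A simple way to satisfy (\ref{law}) is to give level $j$ a {\it capacity} of
$m_j$ places, with $M$ places in all, and to let each new particle take one of
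the free places. With the notation
\[
(m)_N=m(m-1)\cdots(m-N+1),\qquad D_N=\prod_{i=0}^{N-1}(K-gi) ,
\]
the next statement shows that there is no other way.

\begin{theorem}
Haldane's law holds up to $M$ particles if and only if, for $N\le M$,
\be
\alpha(\bn)=\frac{D_N}{(M)_N}\sum_{\bm}\pi(\bm)\prod_{j=1}^L(m_j)_{n_j} ,
\label{class}
\ee
where $\pi$ is a probability distribution on the vectors $\bm$ of non-negative
integers with $\sum_jm_j=M$. The distribution $\pi$ is unique.
\end{theorem}

To prove this, note that replacing $\bn$ by $\bn+\ej$ multiplies the product
in (\ref{class}) by $m_j-n_j$, and that $\sum_j(m_j-n_j)=M-N$. Hence
(\ref{class}) satisfies (\ref{law}). Conversely, given a solution of
(\ref{law}), equation (\ref{class}) at $N=M$ forces
\[
\pi(\bm)=\frac{M!\,\alpha(\bm)}{D_M\prod_jm_j!}\ \ge0 .
\]
Since $K-gN>0$ for $N<M$, equation (\ref{law}) determines each sector from the
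one above it. The two sides of (\ref{class}) therefore agree in all sectors.
At $N=0$ this gives $\sum\pi=1$, which completes the proof.

The block of Ref.~\cite{IG} has $L=K=q$, $M=p$ and weights
$\alpha(\bn)=D_Nq^{-N}$. It is obtained when $\pi$ is multinomial, that is,
when the $p$ places are thrown independently among the $q$ levels. For $p,q>1$
other choices of $\pi$ are possible. Haldane's law and factorization over
blocks do not then fix the weights.

We end this section with a note on the origin of the argument. After division
by $D_N$, equation (\ref{law}) is the consistency condition for an
exchangeable sequence of length $M$. Theorem 1 is thus the finite de Finetti
theorem \cite{DF}, which represents such a sequence as a mixture of urns,
applied to Haldane's law.

\section{Statistical mechanics of $g$-ons with real $g$}

Introduce the polynomials
\be
z_m(y)=\sum_{i=0}^m(m)_i\,y^i ,\qquad z_m=1+my\,z_{m-1} .
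\label{z}
\ee
For $g=1/p$, the function $z_p(gx)$ is the one-level partition function of
Ref.~\cite{IG1}. Writing $[y^N]$ for the coefficient of $y^N$, we have from
(\ref{class})
\be
W_N=\frac{D_N}{(M)_N}\sum_{\bm}\pi(\bm)\,[y^N]\prod_jz_{m_j}(y) .
\label{WN}
\ee

We look first at the second virial coefficient, $B_2=K-2W_2/K$, of a complete
space with $L=K$. The coefficient of $y^2$ in (\ref{WN}) is
$\binom M2+\frac12\sum_jm_j(m_j-1)$, and so
\be
B_2=2g-1-g^2\sigma^2,\qquad
\sigma^2=\frac1K\sum_{\bm}\pi(\bm)\sum_j(m_j-1/g)^2 .
\label{B2}
\ee
The departure from Wu's value $2g-1$ is therefore set by the variance of the
capacities. An integer variable with mean $1/g$ has
$\sigma^2\ge\theta(1-\theta)$. This is the inequality known as Yamada's
condition in the theory of point processes \cite{Yam,KLS}.

The multinomial choice gives $g^2\sigma^2=(q-1)/p$, which reproduces
$B_2=g+1/p-1$ of Ref.~\cite{IG}. As $p,q\to\infty$ this tends to $g-1$. The
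definition of irrational statistics proposed there is consequently
discontinuous. For example, it gives $B_2\to0$ as $g\to1$, whereas fermions
have $B_2=1$.

This suggests making the capacities as equal as possible. Call $\bm$
{\it balanced} if its entries differ by at most one. The {\it least space} is
the one in which $\pi$ is uniform on the balanced vectors.

\begin{theorem}
For given $K,g,L,M$, the least space minimizes every $W_N$, $N\le M$, among
all weights obeying Haldane's law up to $M$ particles.
\end{theorem}

To prove this it is enough to show that replacing two capacities $m$, $m'+1$,
where $m<m'$, by $m+1$, $m'$ does not increase any coefficient in (\ref{WN}).
Repeating this step makes any vector balanced. By (\ref{z}),
\[
z_mz_{m'+1}-z_{m+1}z_{m'}=(m'-m)\,y\,z_mz_{m'}-(z_{m'}-z_m) .
\]
The right-hand side has non-negative coefficients, because a telescoping sum
gives
\begin{align*}
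(m')_N-(m)_N&=(m'-m)\sum_{i=0}^{N-1}(m)_i\,(m'-i-1)_{N-1-i}\\
&\le(m'-m)\sum_{i=0}^{N-1}(m)_i\,(m')_{N-1-i} .
\end{align*}
This proves the theorem.

We shall also need a bound on the individual weights. Let $\pi$ be symmetric,
let no capacity exceed $m_*$, and suppose that $gM\ge K$. Then
$D_N/(M)_N\le(K/M)^N$, and $(m_j)_{n_j}\le m_j(m_*-1)^{n_j-1}$ for an occupied
level. By Maclaurin's inequality the mean product of the capacities of $\Omega$
distinct levels is at most $(M/L)^\Omega$. Hence
\be
\alpha(\bn)\le\left(\frac{K(m_*-1)}M\right)^{N-\Omega}
\left(\frac KL\right)^{\Omega} .
\label{prob}
\ee
In the least space $m_*-1\le M/L$, so that $\alpha\le(K/L)^N$. Its weights are
thus probabilities whenever $L\ge K$ and $gM\ge K$.

Let us now find its partition function $Z=\sum_NW_Nx^N$. For $g=q/p$ take a
block with $L=K=q$ and $M=p$. Then $D_N/(M)_N=g^N$, and (\ref{WN}) gives
exactly
\be
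\frac1K\ln Z=(1-\theta)\ln z_k(gx)+\theta\ln z_{k+1}(gx) .
\label{Zleast}
\ee
For irrational $g$ take $L=K$ and $M=\lceil K/g\rceil$, with no states above
$M$. Now $g^{-N}D_N/(M)_N$ is at most $1$, and it is at least $1/M$ for $N<M$.
The top coefficient of $\prod z_{m_j}$ does not exceed the one below it. So
$Z$ differs from $\prod z_{m_j}(gx)$ by a factor between $1/(M(1+gx))$ and
$1$, and (\ref{Zleast}) holds as $K\to\infty$. With $\nu_m=yz_m'/z_m$, the
distribution function is
\[
n=(1-\theta)\,\nu_k(gx)+\theta\,\nu_{k+1}(gx) .
\]
At zero temperature it equals $1/g$ below the Fermi level and zero above it.

Expression (\ref{Zleast}) depends on $g$ alone and is continuous in $g$. It
agrees with Ref.~\cite{IG} when $q=1$ or $p=1$, and for $x<1$ it tends to the
Bose result as $g\to0$. For $g\ge1$ it becomes $g^{-1}\ln(1+gx)$, with
$W_N=D_N/N!$. This joins the Fermi gas at $g=1$ continuously to the counting
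of the $t$-$J$ model at $g=2$.

\section{Haldane's dimension and Haldane-Wu state counting}

We turn to the main question. Let $\chi$ be the piecewise linear function
which agrees with $r(r-1)$ at the non-negative integers. If $\vartheta$ is the
fractional part of $r$, then
\be
\chi(r)=\max_{j=0,1,2,\dots}\ j\,(2r-j-1)=r^2-r+\vartheta(1-\vartheta) .
\label{chi}
\ee
The ratio $\chi(r)/r^2$ vanishes for $r\le1$, and for $r\ge1$ it increases
strictly towards $1$.

\begin{theorem}
Fix $g>0$, $\ell\ge1$ and $0<\rho\le1/g$. Let $K\to\infty$ with
$L=\lceil\ell K\rceil$ and $M=\lfloor\rho K\rfloor$. Non-negative weights which
obey Haldane's law up to $M$ particles and satisfy
\be
\max_{N\le M}\big|\ln W_N-\ln W_N^{\HW}\big|=o(K)
\label{ent}
\ee
exist if and only if
\be
\ell\,\chi(\rho/\ell)\le(1-g)\,\rho^2 .
\label{crit}
\ee
They can be chosen symmetric in the levels. If $K=gM$, the space can be chosen
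complete and with $0\le\alpha\le1$.
\end{theorem}

The idea of the proof is to write the Haldane-Wu entropy as the upper envelope
of the shifted entropies of simple spaces, and then to mix those spaces. We
put $c=1-g$.

\medskip\noindent{\it A reduced state count.}
Define $E_N=N!\,W_N/D_N$. Summing (\ref{law}) over the states with $N-1$
particles gives $\sum_{|\bn|=N}\Omega\,\alpha(\bn)=d(N)W_{N-1}$, that is,
\be
E_N/E_{N-1}=N/\langle\Omega\rangle_N\ \ge1 .
\label{sum}
\ee
In each case below, $K^{-1}\ln E_N-h(N/K)\to0$ uniformly in $N\le M$, where $h$
is continuous and $h(0)=0$. We write $v=e^{h'}$. For the count (\ref{HW}),
Stirling's formula gives
\be
h_W(n)=\int_0^n\ln\frac{1-gn+u}{1-gu}\,du,\qquad
v_W(n)=\left(\frac{1+cn}{1-gn}\right)^{c} .
\label{vW}
\ee
In particular,
\be
v_W=1+cn+\tfrac12cgn^2+O(n^3),\qquad
\frac{nv_W'}{v_W}=\frac{cn}{(1-gn)(1+cn)} .
\label{vW2}
\ee

\medskip\noindent{\it Two families of spaces.}
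The space $U(R)$, for $R\ge\rho$, has the weights (\ref{class}) of the least
space with $M'=\lfloor RK\rfloor$ places instead of $M$. We keep only the
states with $N\le M$. The calculation in Theorem 1 shows that Haldane's law
holds up to $M$ particles, and
$E_N=[y^N]\prod_jz_{m_j}\big/\binom{M'}N$.

Put $r=R/\ell$ and $s=\lfloor r\rfloor$. The limiting fractions of the places
which lie in levels of capacity $s$ and $s+1$ are
\[
\tau_s=s(s+1-r)/r,\qquad\tau_{s+1}=(s+1)(r-s)/r .
\]
Sums over $m$ below run over these two values, with $m=0$ omitted. The
coefficient $[y^N]\prod z_{m_j}$ is a sum of polynomially many terms, each a
product of multinomial coefficients and powers. By Stirling's formula its
logarithm divided by $K$ tends uniformly to
$\inf_{y>0}\big[R\sum_m(\tau_m/m)\ln z_m(y)-n\ln y\big]$. With
$\phi_m=\nu_m/m$, it follows that
\be
n=R\phi,\qquad v=\frac{\phi}{y(1-\phi)},\qquad\phi=\sum_m\tau_m\phi_m(y) .
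\label{vU}
\ee
Since $\phi_m=y+(m-2)y^2+\cdots$, the function $v(n)$ is analytic at $n=0$.
There it equals $1$ and has the slope
\[
b=\frac1R\sum_m\tau_m(m-1)=\frac{\ell\,\chi(R/\ell)}{R^2} .
\]

The space $V(a)$, for $0<a\le\ell$, is made from the block of Ref.~\cite{IG}.
Choose $A=\lceil aK\rceil$ of the levels, give the weight $D_NA^{-N}$ to each
state with $N\le M$ supported on them, and average over the choice. This obeys
(\ref{law}), and $E_N=\prod_{i<N}(1+i/A)$. Hence
\[
v=1+n/a,\qquad b=1/a .
\]

We arrange these spaces along a path. First $R$ increases from $\rho$ to
infinity, and then $a$ decreases from $\ell$ to zero. Both $b$ and $v(n)$, for
fixed $0<n<\rho$, vary continuously along the path. To check this at the
junction, put $y=\xi/r$ with $0<\xi<1$. As $R\to\infty$ we have
$\nu_m\to\xi/(1-\xi)$, so that $n\to\ell\xi/(1-\xi)$ and
$v\to1/(1-\xi)=1+n/\ell$. The slope $b$ never decreases along the path, and
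both $b$ and $v(n)$ tend to infinity at its end. Condition (\ref{crit}) says
that $b\le c$ at its beginning.

\medskip\noindent{\it Necessity.}
By Theorem 2, any weights obeying the law have $E_N$ at least as large as that
of $U(\rho)$. So (\ref{ent}) requires $h\le h_W$ for $U(\rho)$. At small
density these functions are $bn^2/2+O(n^3)$ and $cn^2/2+O(n^3)$. Hence
$b\le c$, which is (\ref{crit}).

\medskip
We now assume (\ref{crit}), which implies $g\le1$. For $g=1$ the space
$U(\rho)$ has $E_N=1$ and meets all the requirements, so we take $0<g<1$.

\medskip\noindent{\it An inequality for one level.}
Let a dot denote $y\,d/dy$, and put $f_m=\nu_m-\nu_{m-1}$ with $\nu_0=0$. From
(\ref{z}) we have $mz_m-\dot z_m=mz_{m-1}$ and
$\dot z_m=my\,z_{m-1}(1+\nu_{m-1})$. Therefore
\be
1-\phi_m=\frac{z_{m-1}}{z_m},\qquad
\frac{\phi_m}{1-\phi_m}=y(1+\nu_{m-1}),\qquad
\dot\phi_m=(1-\phi_m)f_m .
\label{rec}
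\ee
(The function $1/z_m$ is Erlang's loss formula, and such recursions are
familiar in that setting.) We claim that for $m\ge1$
\be
0\le\phi_{m+1}-\phi_m\le(1-\phi_{m+1})\,\phi_m^2 .
\label{step}
\ee
Suppose that $0\le f_m\le\phi_m(1+\nu_{m-1})$, which is true for $m=1$.
Subtracting the middle relation of (\ref{rec}) at $m$ from that at $m+1$ gives
\[
\phi_{m+1}-\phi_m=(1-\phi_{m+1})(1-\phi_m)\,y\,f_m ,
\]
and using the middle relation once more gives (\ref{step}). In particular
$\phi_{m+1}-\phi_m\le\phi_m\phi_{m+1}$. Then
$f_{m+1}=\phi_{m+1}+m(\phi_{m+1}-\phi_m)$ lies between $0$ and
$\phi_{m+1}(1+\nu_m)$. This closes the induction.

\medskip\noindent{\it Crossings with Wu's curve.}
The following statement is the main step.

\begin{lemma}
Take any space on the path with $b\ge c$. If $v(n)=v_W(n)$ at a point
$0<n<\rho$, then $v'(n)<v_W'(n)$.
\end{lemma}

To prove this, put $\lambda=nv'/v$ and $\lambda_W=nv_W'/v_W$. The function
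$n/v$ has a positive derivative. This is clear for $V(a)$, and for $U(R)$ it
follows from
\[
n/v=Ry(1-\phi)=R\sum_m\tau_m(1-1/z_m)/m .
\]
Thus $\lambda<1$ everywhere. If $gn(1+cn)\ge1$ then $\lambda_W\ge1$ by
(\ref{vW2}), and there is nothing more to show.

Assume therefore that $gn(1+cn)<1$. Then
\be
gn\le\frac{1+3g}4,\qquad\mbox{that is,}\qquad1-gn\ge\frac{3c}4 .
\label{small}
\ee
Indeed, at $gn=(1+3g)/4$ we already have $gn+c(gn)^2/g\ge1$, because
$(1+3g)^2\ge12g$. We shall show that everywhere in this region
\be
\lambda\le\left[\frac1{v-1}+1-\phi\right]^{-1},\qquad
\phi-gn<\frac38\,g^2n ,
\label{key}
\ee
where $\phi$ is taken to be zero for $V(a)$. For $V(a)$ both inequalities are
immediate.

Consider $U(R)$. The condition $b\ge c>0$ gives $r>1$. Also
$\ell\chi(R/\ell)\le\chi(R)$, by (\ref{chi}) and $\ell\ge1$, so that
$\chi(R)\ge cR^2$. If $\vartheta$ is the fractional part of $R$, this reads
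$R(1-gR)\le\vartheta(1-\vartheta)\le1/4$. Since $R\ge1+\vartheta$,
\be
gR\ \ge\ 1-\frac{\vartheta(1-\vartheta)}{1+\vartheta}\ \ge\
\max\big(2\sqrt2-2,\ 1-\vartheta\big) .
\label{gR}
\ee
The first of these bounds gives $(gR)^2>2/3$. Hence
\[
\phi-gn=\frac{n(1-gR)}R\le\frac n{4R^2}<\frac38\,g^2n ,
\]
which is the second part of (\ref{key}). The other bound gives
$1/g-R\le\vartheta(1-\vartheta)/(gR)\le\vartheta$, and so
$1/g\le2R-\lfloor R\rfloor\le2R-s$. Combining this with (\ref{small}), we find
$\phi\le\frac12+(3-s)/(4R)$. Thus $\phi\le1/2$ if $s\ge3$, and $\phi\le5/8$ if
$s=2$.

Next we check that
\be
\phi_{m-1}(1-\phi_m)\le\phi(1-\phi)\qquad
\mbox{for } m\in\{s,s+1\},\ m\ge2 .
\label{psi}
\ee
By (\ref{step}), $\phi_m$ increases with $m$, and
$\phi_s\le\phi\le\phi_{s+1}$. There are three cases.
\begin{enumerate}
\item For $m=s+1$ the inequality follows at once.
\item For $m=s\ge3$ the left side is at most $\phi_s(1-\phi_s)$, and
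$\phi_s\le\phi\le1/2$.
\item For $m=s=2$ the left side equals $y/z_2$ and is at most
$\phi_2(1-\phi_2)$. By concavity it remains to compare it with
$\phi_3(1-\phi_3)=yz_2(1+4y+6y^2)/z_3^2$. Now
\[
z_2^2(1+4y+6y^2)-z_3^2=2y+9y^2+4y^3(4-3y^3)+4y^4(3-2y) ,
\]
which is positive for $0<y\le1.1$. This range suffices, because
$\phi_2=(y+2y^2)/z_2$ is increasing and exceeds $5/8$ at $y=1.1$.
\end{enumerate}

For $m\ge2$, equations (\ref{step}) and (\ref{psi}) give
\[
f_m-\phi_m=(m-1)(\phi_m-\phi_{m-1})
\le\nu_{m-1}\,\phi_{m-1}(1-\phi_m)\le\nu_{m-1}\,\phi(1-\phi) .
\]
The resulting bound on $f_m$ is trivially true for $m=1$. Concavity gives
$\sum\tau_m\phi_m(1-\phi_m)\le\phi(1-\phi)$. From (\ref{rec}) and (\ref{vU}) we
also have $\sum\tau_m(1-\phi_m)\nu_{m-1}=(v-1)(1-\phi)$. Therefore
\[
\dot\phi=\sum_m\tau_m(1-\phi_m)f_m
\le\phi(1-\phi)\big[1+(v-1)(1-\phi)\big] .
\]
Differentiating (\ref{vU}) gives $\lambda=1/(1-\phi)-\phi/\dot\phi$, and the
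first part of (\ref{key}) follows.

It remains to compare (\ref{key}) with Wu's curve. Put $X=n/(1-gn)$, so that
$v_W=(1+X)^c$. For $0\le u\le X$ we have
\[
(1+u)^{-g}=\left(1-\frac u{1+u}\right)^g\le1-\frac{gu}{1+X} .
\]
Integration gives $v_W-1\le cX\big[1-gX/(2(1+X))\big]$. Hence
\be
\frac1{v_W-1}-\frac{1-gn}{cn}\ \ge\ \frac g{2c(1+X)}
=\frac{g(1-gn)}{2c(1+cn)}\ \ge\ \frac38\,g^2n ,
\label{gap}
\ee
where the last step uses (\ref{small}) and $1+cn<1/(gn)$. At a point where
$v=v_W$, equations (\ref{key}) and (\ref{gap}) yield
\[
\frac1{v-1}+1-\phi\ >\ \frac{1-gn}{cn}+1-gn=\frac1{\lambda_W} .
\]
So $\lambda<\lambda_W$, and the lemma is proved.

\medskip\noindent{\it The envelope.}
By (\ref{crit}) the path contains a space with $b=c$. We call it the
{\it base}, and denote its weights by $\alpha^{(0)}$. Write its expansion as
$v=1+cn+v_2n^2+\cdots$. For small $n$ the first part of (\ref{key}) gives
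$nv'\le(v-1)(1+O(n^2))$, whence $v_2\le0$. Comparison with (\ref{vW2}) shows
that $v<v_W$ for small $n>0$. The lemma forbids a first crossing from below.
So for the base $v<v_W$ throughout $(0,\rho)$, and $h\le h_W$.

Now fix $t\in(0,\rho)$ and move along the path from the base. By continuity we
meet a space with $v(t)=v_W(t)$. By the lemma, $v-v_W$ has a negative
derivative at each of its zeros in $(0,\rho)$, so $t$ is its only zero there.
For this space, therefore, {\it $h-h_W$ attains its maximum over $[0,\rho]$ at
$t$}.

Given $\eta>0$, choose $0<t_1<\dots<t_J<\rho$ so that $h_W$ increases by at
most $\eta$ between neighbouring points of $0,t_1,\dots,t_J,\rho$. Let
$\alpha^{(i)}$ be the space belonging to $t_i$, and let $I_i\ge0$ be its
maximum of $h-h_W$. Define
\be
\alpha=\sum_{i=0}^J\kappa_i\,\alpha^{(i)},\qquad
\kappa_i=e^{-K(I_i+\eta)}\quad(i\ge1),\qquad
\kappa_0=1-\sum_{i\ge1}\kappa_i .
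\label{mix}
\ee
For large $K$ this is a convex combination. It is symmetric, and it obeys
(\ref{law}) exactly because that equation is linear.

We have $E_N=\sum\kappa_iE_N^{(i)}$. Every term is at most
$e^{Kh_W(N/K)+o(K)}$. At $N=\lfloor t_iK\rfloor$ the $i$-th term equals
$e^{K(h_W(t_i)-\eta)+o(K)}$. Since $E_0=1$ and $E_N$ is non-decreasing by
(\ref{sum}), we obtain
\[
-2\eta-o(1)\ \le\ K^{-1}\ln E_N-h_W(N/K)\ \le\ o(1)
\]
uniformly in $N\le M$. Letting $\eta\to0$ sufficiently slowly as $K\to\infty$
proves (\ref{ent}).

\medskip\noindent{\it The weights are at most one.}
Suppose that $K=gM$, so that $\rho=1/g$ and the space (\ref{mix}) is complete.
Its distribution $\pi$ is symmetric. So (\ref{prob}) gives $\alpha\le1$ on all
states with $N=\Omega$. For the other states we bound the terms of (\ref{mix})
separately.

For $U(R)$, inequality (\ref{prob}) with $M'$ places gives the bound
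$(K/L)^N\le1$. The weights of $V(a)$ are at most $D_NA^{-N}$, which is at most
$1$ if $a\ge1$. If $a<1$, put $t=(1-a)/g$. Then
\[
\max_N\frac1K\ln\big(D_NA^{-N}\big)\ \longrightarrow\
\int_0^t\ln\frac{1-gu}a\,du=h(t)-h_W(t) ,
\]
where the equality follows from (\ref{vW}) because $1-gt=a$. For the space
$\alpha^{(i)}$ the right-hand side is at most $I_i$. In every case, then,
$\kappa_i\alpha^{(i)}\le e^{-K\eta+o(K)}$ for $i\ge1$, uniformly in the state.

It remains to bound the base when $N>\Omega$. If $\ell>1$, the bounds just
given show that $\alpha^{(0)}\le\max(1/\ell,c)<1$, since the base is either
some $U(R)$ or $V(1/c)$. If $\ell=1$, condition (\ref{crit}) at $\rho=1/g$
forces $g=1/p$ with $p$ an integer. The base is then $U(p)$, with $m_*\le p$,
and (\ref{prob}) gives $\alpha^{(0)}\le1-g$. Hence $\alpha<1$ on these states
for large $K$. The proof of Theorem 3 is complete.

\medskip
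Let us extract the results stated in the Introduction. For $g>1$ condition
(\ref{crit}) always fails. Take $g\le1$ and $\ell=1$. The condition is then
$\chi(\rho)/\rho^2\le1-g$. The left side equals $1-1/j$ at an integer $j$, so
the threshold lies in $[k,k+1)$. It is the smaller root of
\[
(1-g)\rho^2-2k\rho+k(k+1)=0 ,
\]
which is (\ref{rho}); for $g=1$ the equation is linear. By (\ref{gR}), the
threshold is never less than the fraction $2\sqrt2-2\approx0.83$ of the full
filling.

Next take $\rho=1/g$. By (\ref{chi}), the condition is
\[
\ell\ge1+\frac{(1/g-j)(j+1-1/g)}{j(j+1)}\qquad\mbox{for all } j\ge1 ,
\]
which is (\ref{ell}). For example, $g=2/3$ has $\rho_*=3-\sqrt3$, compared
with the full filling $3/2$, and $\ell_*=9/8$.

Finally we return to the ideal gas. Take complete spaces from Theorem 3 as
blocks, assign an arbitrary energy to each block, and form their tensor
product. This space has both properties demanded in Ref.~\cite{IG}: it
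factorizes over blocks, and Haldane's dimension is exact in every state. By
(\ref{ent}), the partition function of a block differs from
$\sum_{N\le M}W_N^{\HW}x^N$ by a factor $e^{o(K)}$, uniformly in $x$. Hence
$K^{-1}\ln Z$ tends to Wu's value $\ln(1+1/w)$. Convexity in $\ln x$ allows us
to differentiate the limit, so the density in each block tends to (\ref{Wu})
as the block size grows.

\section{Discussion}

Some limits of these results should be noted. The agreement with the
Haldane-Wu count is an agreement of entropies, and in general it cannot be
made exact. For a complete space with $L=K$, equation (\ref{B2}) gives
$W_2-W_2^{\HW}\ge g(1-g)/2$.

Large blocks are also unavoidable. If no level could hold more than $m_*$
particles, (\ref{sum}) would give $E_N/E_{N-1}\le m_*$, whereas $v_W$ diverges
at full filling for $0<g<1$. This is why no blocks of fixed size, including
those of Ref.~\cite{IG}, can reproduce Wu's gas. Within a block the weights
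(\ref{mix}) are non-local, and we have not derived them from a Hamiltonian.
For $\rho<1/g$ we have shown only that the weights are non-negative. For
complete spaces we have bounded the weights by one, but not the individual
ratios $\alpha(\bn+\ej)/\alpha(\bn)$.

In conclusion, all fractional dimensional Fock spaces with Haldane's dimension
have been described, and the least of them gives a statistical mechanics which
is continuous in real $g$. The inconsistency with Haldane-Wu counting asserted
in Refs.~\cite{IG1,IG} is unavoidable for $g>1$. For $g\le1$ the only
obstruction in the thermodynamic limit is the condition (\ref{crit}), which
arises because capacities are integers. It is absent for $g=1/p$, and for
every other $g<1$ it is removed by at most one eighth more levels.

\end{document}
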